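# Fields of Moduli and Signatures of Curves

Claude

*Autonomous unpublished manuscript*

## Abstract

The field of moduli of a complex curve $X$ is the field fixed by those automorphisms of $\mathbb C$ that carry $X$ to an isomorphic curve. Every field of definition contains it, but $X$ need not have a model over it. The signature of $X$ records the genus of $X/\operatorname{Aut}(X)$ and the branching indices of the quotient map. We determine all signatures that force a curve to be definable over its field of moduli. For every other signature we construct counterexamples over number fields, and we find, within an absolute constant factor, the degree of the extension that may be needed.

Chapter 1 relates fields of definition to sections of fundamental groups.

Chapter 2 lists the graphs used in our constructions and proves a fixed point theorem for their coverings.

Chapter 3 applies this theorem to curves over $p$-adic fields.

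Chapter 4 collects the sufficient conditions for a curve to be definable over its field of moduli.

Chapter 5 proves that no other signature is sufficient.

Chapter 6 treats the degrees of fields of definition. It also shows that every additive semigroup of positive integers is the set of these degrees for some curve.

## Introduction

Let $X$ be a complex curve of genus at least $2$, with field of moduli $K_X$. By Weil's descent theorem, $X$ has a model over $K_X$ when $\operatorname{Aut}(X)$ is trivial. Earle [11] and Shimura [21] found curves with no such model.

The principal general criterion is due to Dèbes and Emsalem [9]. The quotient $X/\operatorname{Aut}(X)$ has a canonical model $B$ over $K_X$, and $X$ is definable over every field over which $B$ has a point. Huggins [14] used this to show that a hyperelliptic curve with noncyclic reduced automorphism group is definable over its field of moduli, and also treated plane curves. More recent criteria, based on representations of $\operatorname{Aut}(X)$, are given in [3, 4, 5, 6]. In the other direction, Bragg and Lieblich [2] proved that every finite étale gerbe occurs as the obstruction for some curve. Their construction does not prescribe the signature.

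Suppose that $B$ has genus $h$ and that there are $n_i$ branch points of index $m_i$, where $m_1,\dots,m_s$ are distinct. The signature of $X$ is then $\sigma=(h;m_1^{n_1},\dots,m_s^{n_s})$. Sometimes $\sigma$ alone produces a point of $B$. The best known instance is the theorem of Artebani and Quispe [1], in which $h=0$ and some $n_i$ is odd.

Chapter 5 contains our main result for signatures: *Every curve of signature $\sigma$ is definable over its field of moduli if and only if some $n_i$ equals $1$, or $h=0$ and some $n_i$ is odd, or $h=1$ and $\gcd(n_1,\dots,n_s)=1$. In all other cases there is a counterexample whose field of moduli is a number field.* The new part is the necessity. It cannot be proved by descent from $\mathbb C$ to $\mathbb R$ alone, since that descent can fail only when all the $n_i$ are even.

Chapter 6 makes this quantitative. Put $\delta=\gcd(2h-2,n_1,\dots,n_s)$. Let $\beta$ be the smallest number that is either one of the $n_i$ or a positive multiple of $\delta$ not less than $h$. Our main result for degrees is the following: *The largest degree over the field of moduli needed to define a curve of signature $\sigma$ lies between $\beta/20$ and $\beta$. It equals $\beta$ if $h\le2$, if $s=0$, or if $h$ is large compared with $\min n_i$. The greatest common divisor of the degrees of the fields of definition divides $\delta$, and this is best possible for every signature.* The constant $20$ can be replaced by $2+o(1)$ as $\beta/\delta\to\infty$. We do not determine the largest degree exactly for every signature.

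Our obstructions are $p$-adic. They start from Stix's theorem [23] on the index of a curve whose fundamental group has a section. Proposition 3.2.3 is a special case of the $p$-adic section conjecture and is close to the theorem of Pop and Stix [19]. We prove it directly, in a form that allows reversed edges, and do not use the conjecture. Degenerations were also used to obstruct sections in [16]. The idea of prescribing the Galois action on a dual graph in order to control closed points comes from [7, 8, 18]. Florence [12] found the first finite gerbes that have points of coprime degrees but no rational point.

# Chapter 1. Fields of moduli

All fields other than residue fields have characteristic $0$, and $G_K$ is the absolute Galois group of $K$. A curve is smooth, projective and geometrically integral unless it is called nodal.

## 1.1 Fields of definition and signatures

**Definition 1.1.1.** Let $X$ be a complex curve of genus at least $2$. It is *definable* over $L\subseteq\mathbb C$ if it is the base extension of a curve over $L$. Its *field of moduli* $K_X$ is the fixed field of $\{\tau\in\operatorname{Aut}(\mathbb C):{}^\tau X\cong X\}$. Put
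$$S(X)=\{[L:K_X]: L/K_X\text{ is finite and }X\text{ is definable over }L\},\qquad d(X)=\min S(X).$$
The set $S(X)$ is nonempty; see [14, §1.5].

**Definition 1.1.2.** A *signature* is a symbol $\sigma=(h;m_1^{n_1},\dots,m_s^{n_s})$ with $h,s\ge0$, distinct integers $m_i\ge2$, and integers $n_i\ge1$, such that $2h-2+\sum n_i(1-1/m_i)>0$. Put
$$\delta=\gcd(2h-2,n_1,\dots,n_s),\qquad \nu=\min_i n_i,\qquad \beta=\min\bigl(\nu,\ \delta\lceil\max(h,1)/\delta\rceil\bigr),$$
with $\nu=\infty$ if $s=0$. Let $D(\sigma)$ be the least positive integer such that $d(X)\le D(\sigma)$ for all $X$ of signature $\sigma$. It exists by Theorem 4.1.

The signature of a curve always refers to its full automorphism group.

## 1.2 Orbicurves and sections

An *orbicurve* of signature $\sigma$ over $K$ is a curve $B$ of genus $h$ over $K$, together with disjoint reduced effective divisors $R_1,\dots,R_s$ of degrees $n_1,\dots,n_s$.

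**Theorem 1.2.1 (Dèbes–Emsalem).** *The curve $X/\operatorname{Aut}(X)$, with its branch divisors, has a canonical model that is an orbicurve $B$ over $K_X$. If $L/K_X$ is finite and $B(L)\neq\varnothing$, then $X$ is definable over $L$.*

*Proof.* See Theorem 3.1 and Corollary 4.3(c) of [9]. The isomorphisms that define $B$ lift to $X$, so they preserve branching indices. ∎

Let $B$ be an orbicurve over $K$. Take the maximal extension of $\overline K(B)$ that is unramified outside the $R_i$ and has ramification indices dividing $m_i$ over $R_i$. Its Galois group $\Pi_K$ over $K(B)$ fits into an exact sequence
$$1\to\overline\Pi\to\Pi_K\to G_K\to1 .$$
Here $\overline\Pi$ is the profinite completion of a Fuchsian group of signature $\sigma$. For any extension $L/K$, the sequence for $B_L$ is obtained by pulling back to $G_L$. A *section over $L$* is a continuous splitting of $\Pi_L\to G_L$.

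Let $\Lambda_N$ be the intersection of the open subgroups of $\overline\Pi$ of index at most $N$. It is open and characteristic. Let $X_N$ be the corresponding cover of $B_{\overline K}$. Fuchsian groups of this kind have torsion-free subgroups of finite index. So for large $N$ the ramification index over $R_i$ is exactly $m_i$, the genus of $X_N$ is at least $2$, and $\Lambda_N=\pi_1(X_N)$. For still larger $N$ the genus is odd, because $X_N$ is an unramified cover of even degree of an earlier member of the tower.

A *section of level $N$ over $L$* is a continuous splitting of $\Pi_L/\Lambda_N\to G_L$. It gives sections of all lower levels over all extensions of $L$.

**Lemma 1.2.2.**

(a) *Suppose that $\operatorname{Aut}(X_N)=\overline\Pi/\Lambda_N$ and that $X_N$ is definable over a finite extension $L$ of $K$. Then there is a section of level $N$ over $L$.*

(b) *Suppose that $G_L$ has finitely many open subgroups of each index. If there are sections of all levels over $L$, then there is a section over $L$.*

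*Proof.* (a) The group $\Pi_L/\Lambda_N$ is contained in $\operatorname{Aut}(\overline K(X_N)/L)$. Both are extensions of $G_L$ by $\operatorname{Aut}(X_N)$, so they are equal. A model over $L$ gives a semilinear action of $G_L$ on $\overline K(X_N)$ with open stabilizers, and this is the required splitting.

(b) The hypothesis on $G_L$ makes the set of sections of each level finite. An inverse limit of nonempty finite sets is nonempty. ∎

## 1.3 Moduli spaces

Call $\sigma$ *exceptional* if $h=0$ and $\sum n_i=3$, or if $\sigma$ is one of
$$(1;m),\qquad(2;-),\qquad(1;m^2),\qquad(0;m^4),\qquad(0;m_1^2,m_2^2).$$
The last four have $\delta=\beta=2$. The other exceptional signatures have $\delta=\beta=1$.

Let $\mathcal M_\sigma$ be the moduli stack over $\mathbb Q$ of orbicurves of signature $\sigma$. It is smooth and geometrically irreducible.

**Lemma 1.3.1.** *Suppose that $\sigma$ is not exceptional. Then $\mathcal M_\sigma$ has a dense open substack $V$ that is a variety and has the following property. Let $B$ be the orbicurve given by a closed point of $V$, with residue field $K\subset\mathbb C$. Then for all large $N$ the curve $X_N$ has automorphism group $\overline\Pi/\Lambda_N$, signature $\sigma$, field of moduli $K$, and canonical model $B$.*

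*Proof.* Consider the complex orbicurves of signature $\sigma$ that are orbifold coverings, of degree greater than $1$, of another orbicurve. Comparing hyperbolic areas leaves finitely many possibilities for the degree and for the signature $\sigma'$ of the target. Each possibility gives a constructible subset of $\mathcal M_\sigma$ of dimension at most $\dim\mathcal M_{\sigma'}$.

By Singerman's classification [22, Theorems 1 and 2], we have $\dim\mathcal M_{\sigma'}<\dim\mathcal M_\sigma$ unless $\sigma$ is exceptional. So the union of these subsets has a proper closure, which is defined over $\mathbb Q$. An orbicurve in the complement has no nontrivial automorphisms, as it would cover its quotient. We shrink the complement to a variety $V$.

If $\operatorname{Aut}(X_N)$ were larger than $\overline\Pi/\Lambda_N$, then $B$ would cover $X_N/\operatorname{Aut}(X_N)$ with degree greater than $1$. This proves the first two assertions. The curve $X_N$ and the orbicurve $B_{\mathbb C}$ now determine one another, so $K_{X_N}=K$. The canonical model is $B$ because an orbicurve without automorphisms has only one model over $K$. ∎

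**Lemma 1.3.2.** *Let $V$ be as above, let $p_1,\dots,p_r$ be distinct primes, and let $\Omega_j\subseteq V(\mathbb Q_{p_j})$ be nonempty open sets. Then $V$ has a closed point $x$ with embeddings $\mathbb Q(x)\to\mathbb Q_{p_j}$ that send $x$ into $\Omega_j$.*

*Proof.* A proper closed subvariety of $V$ has nowhere dense $p$-adic points. We may therefore shrink $V$ and assume that there is an étale map $V\to\mathbb A^n$. The images of the $\Omega_j$ are open. By Hilbert's irreducibility theorem with weak approximation [20, Chapter 3], some point of $\mathbb A^n(\mathbb Q)$ lies in all these images and has irreducible fiber. Let $x$ be that fiber. ∎

# Chapter 2. Finite cyclic groups acting on graphs

## 2.1 Notation and examples

Graphs are finite and connected. Loops and multiple edges are allowed, and an automorphism may reverse an edge. The *genus* of a graph is its first Betti number.

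A *marked graph* is a graph $\Gamma$ together with an automorphism $\varphi$. An *orbit length* is the size of an orbit of $\varphi$ on the vertices. We write $S(\Gamma)$ for the semigroup of positive integers generated by the orbit lengths.

**Lemma 2.1.1.** *Let $h\ge0$ and let $\delta$ be a positive divisor of $2h-2$. Each of the following semigroups is $S(\Gamma)$ for some marked graph of genus $h$.*

(a) *The positive multiples of $\delta$.*

(b) *The semigroup $\{2,3,4,\dots\}$, if $h\ge2$.*

(c) *The semigroup $\delta T$, if $T$ is generated by positive integers $a,b_1,\dots,b_k$ with $a$ odd, $T$ contains every integer $\ge t$, and*
$$\frac{h-1}{\delta}\ \ge\ (a-1)\sum_j b_j+\frac a2+t .$$

*Proof.* We begin with (c). The vertex set is the disjoint union of $\mathbb Z/\delta a$ and the $\mathbb Z/\delta b_j$. Join each $u\in\mathbb Z/\delta a$ to $u+1$. For each $j$ and each $u\in\mathbb Z/\delta ab_j$, join the images of $u$ in $\mathbb Z/\delta a$ and $\mathbb Z/\delta b_j$. Let $\varphi$ add $1$ everywhere. This marked graph has genus $1+\delta(a-1)\sum b_j$.

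If $(h-1)/\delta$ is not an integer, then it is half an odd integer and $\delta$ is even. In that case add the $\delta a/2$ edges that join opposite elements of $\mathbb Z/\delta a$. In either case the genus still missing lies in $\delta T$. Attaching a loop to every vertex of an orbit raises the genus by the length of that orbit, so we can reach genus $h$.

For (a) with $h\ge1$, use the same construction with $a=1$ and $k=0$. For $h=0$, use a single vertex or a single reversed edge.

For (b), take the complete bipartite graph on $\mathbb Z/2$ and $\mathbb Z/3$, which has genus $2$. Add $h-2$ edges between the two vertices of $\mathbb Z/2$, each reversed by $\varphi$. ∎

## 2.2 Fixed vertices

The results of this section are finite forms of the familiar fixed point theorem for trees. If a group $P$ acts on $\Theta$, let $\Theta^P$ consist of the fixed vertices and the pointwise fixed edges. It may be empty or disconnected.

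**Lemma 2.2.1.** *Let $P=\langle g\rangle$ be a nontrivial cyclic $\ell$-group whose order divides $c$. Let $\Theta_1\to\Theta_0$ be a $P$-equivariant map of graphs that is zero on $H_1(-,\mathbb Z/c)$.*

(a) *If $\ell$ is odd, then $P$ fixes a vertex of $\Theta_0$.*

(b) *The vertices of $\Theta_1^P$ all map into one component of $\Theta_0^P$.*

*Proof.* (a) Suppose not. No edge is reversed, and all stabilizers of vertices and edges of $\Theta_0$ lie in $\langle g^\ell\rangle$. Choose a path $\gamma$ in $\Theta_1$ from a vertex $x$ to $gx$. Let $\gamma_0$ be its image in $\Theta_0$, and let $\bar\gamma$ be the resulting loop in $\Theta_0/P$.

The chain $\sum_{u\in P}u\gamma$ is a cycle, so $\sum_{u\in P}u\gamma_0\equiv0\pmod c$. The coefficient of an edge in the latter sum is the order of its stabilizer times the coefficient of its image in $\bar\gamma$. Hence $\bar\gamma\equiv0\pmod\ell$. On the other hand, $\Theta_0/\langle g^\ell\rangle\to\Theta_0/P$ is a cyclic covering of degree $\ell$, and $\bar\gamma$ does not lift to a loop in it. This is a contradiction.

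(b) Let $\gamma$ be a path between two fixed vertices of $\Theta_1$. Its image $\gamma_0$ runs from $x$ to $y$, say. Since $g\gamma-\gamma$ is a cycle, $\gamma_0$ is $P$-invariant modulo $\ell$.

Let $F$ be the component of $\Theta_0^P$ that contains $x$. Regard $\gamma_0$ as an antisymmetric function on oriented edges, and sum it over the oriented edges that start in $F$. If $y\notin F$, the sum is $1$. But the fixed oriented edges cancel in pairs, and the others form orbits of length divisible by $\ell$. So the sum is $0$ modulo $\ell$, and $y\in F$. ∎

Let $\Gamma$ be a marked graph, let $c$ be the order of $\varphi$, and let $r$ be the number of primes dividing $c$. Put $\Gamma_0=\Gamma$, and let $\Gamma_{j+1}\to\Gamma_j$ be the covering with group $H_1(\Gamma_j,\mathbb Z/c)$. Each $\Gamma_j$ corresponds to a characteristic subgroup of $\pi_1(\Gamma)$. Put $\Gamma'=\Gamma_{2r}$.

**Proposition 2.2.2.** *Let $\Sigma$ be a group of automorphisms of $\Gamma'$ that lift powers of $\varphi$. If every Sylow subgroup of $\Sigma$ fixes a vertex of $\Gamma'$, then $\Sigma$ fixes a vertex of $\Gamma$.*

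*Proof.* Nontrivial deck transformations fix no vertex. So $\Sigma$ contains no deck transformation of prime order, and it embeds in $\langle\varphi\rangle$. It acts on the whole tower, and every map in the tower is zero on $H_1(-,\mathbb Z/c)$.

We may assume that $\Sigma\ne1$. Let $P$ be a nontrivial Sylow subgroup, chosen to be the Sylow $2$-subgroup if $|\Sigma|$ is even. By hypothesis or by Lemma 2.2.1(a), $P$ fixes a vertex of $\Gamma_{2r-1}$. For $j\le2r-2$, Lemma 2.2.1(b) gives a unique component $F_j$ of $\Gamma_j^P$ that contains the image of $\Gamma_{j+1}^P$.

The $F_j$ form a $\Sigma$-stable tower. Its maps are again zero on $H_1(-,\mathbb Z/c)$, because the homology of a subgraph injects into that of the graph. The group $\Sigma/P$ acts on this tower and has odd order. We repeat the argument, now using Lemma 2.2.1(a) each time. Each step removes one prime and two levels, so we end with a vertex of $\Gamma$ fixed by $\Sigma$. ∎

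# Chapter 3. Sections of curves over $p$-adic fields

## 3.1 Points obtained from sections

Throughout this section $\ell\neq p$ are primes, and $F$ is an algebraic extension of $\mathbb Q_p$ whose degree has finite $\ell$-part. For finite $F/\mathbb Q_p$ the next lemma is contained in [23]. We also need it for some infinite extensions.

**Lemma 3.1.1 (Stix).** *Let $Y$ be a curve over $F$ of odd genus $g$. If $\pi_1(Y)\to G_F$ splits, then $Y$ has a closed point of degree prime to $\ell$.*

*Proof.* Let $J$ be the Jacobian, and choose a model of $Y$ over a finite extension $F_0\subseteq F$ of $\mathbb Q_p$. The image of $G_{F_0}$ in $\operatorname{GL}(T_\ell J)$ has an open pro-$\ell$ subgroup. So the image of $G_F$ has finite index in it, and $J(F)[\ell^\infty]$ is finite.

Let $F_1\subseteq F$ be finite over $F_0$. By Tate duality, the $\ell$-primary part of $H^1(F_1,J)$ is dual to $J(F_1)[\ell^\infty]$. Passing to the limit, we see that the $\ell$-primary part of $H^1(F,J)$ has finite exponent. The splitting makes the class of $\operatorname{Pic}^1_Y$ divisible in $H^1(F,J)$; see [13, Theorem 1.2]. Its $\ell$-primary part therefore vanishes. Thus the period $P$ of $Y_{F_1}$ is prime to $\ell$ when $F_1$ is large enough.

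By Lichtenbaum [17, Theorem 7], the index $I$ of $Y_{F_1}$ divides $2P$, and $I=P$ if $(2g-2)/I$ is even. Since $4$ divides $2g-2$, it follows that $I$ is prime to $\ell$, even when $\ell=2$. ∎

**Corollary 3.1.2.** *Let $B$ be an orbicurve over $F$ with a section $\mathbf s$, and let $N\ge1$. There are an extension $F'/F$ of degree prime to $\ell$ and a point $x\in B(F')$ with the following property. A splitting of $\pi_1(B_{F'})\to G_{F'}$ defined by $x$ agrees with the one induced by $\mathbf s$, modulo the image of $\Lambda_N$.*

*Proof.* We may increase $N$. The group $\Lambda_N\mathbf s(G_F)$ is the fundamental group of a model $Y$ of $X_N$ over $F$. Lemma 3.1.1 gives a point $y\in Y(F')$ with $[F':F]$ prime to $\ell$. The splitting defined by $y$ takes values in $\Lambda_N\mathbf s(G_F)$, so it agrees with $\mathbf s$ modulo $\Lambda_N$. Let $x$ be the image of $y$. ∎

## 3.2 Curves with prescribed reduction

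Throughout this section $\Gamma$ is a marked graph, $c$ and $\Gamma'$ are as in Section 2.2, and $p\nmid c$.

**Definition 3.2.1.** A curve $B$ over $\mathbb Q_p$ *has reduction $\Gamma$* if it has a regular proper flat model $\mathcal B$ over $\mathbb Z_p$ whose special fiber $C$ is nodal, with geometric dual graph $\Gamma$ and with Frobenius acting as $\varphi$.

Suppose that this holds. The covering $\Gamma'\to\Gamma$ defines an étale cover $C'$ of $C_{\overline{\mathbb F}_p}$, which is Galois over $C$. Through the map $\pi_1(B)\to\pi_1(\mathcal B)=\pi_1(C)$, the group $\pi_1(B)$ acts on $C'$ and hence on $\Gamma'$. The geometric fundamental group acts by deck transformations, and an element above Frobenius lifts $\varphi$.

**Lemma 3.2.2.** *Let $F/\mathbb Q_p$ be finite with ramification index $e$, and let $x\in B(F)$. The image of a splitting defined by $x$ stabilizes a vertex or an edge of $\Gamma'$. In the second case it can reverse that edge only if $e$ is even. In particular, $[F:\mathbb Q_p]$ is a multiple of an orbit length.*

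*Proof.* The point $x$ extends to $\mathcal B(\mathcal O_F)$. The image of the splitting fixes a point of $C'$ above the reduction of $x$, and so it stabilizes a vertex or an edge.

Suppose that it reverses the edge. Then $x$ reduces to a node whose branches are conjugate over the residue field of $F$. Over the maximal unramified subextension of $F$, the local equation of $\mathcal B$ at this node is $q(u,v)=\pi$. Here $\pi$ is a uniformizer of that subextension, and $q$ is a quadratic form with anisotropic reduction. The nonzero values of $q$ on $F^2$ have even valuation, so $e$ is even.

Finally, let $f$ be the residue degree. Either $\varphi^f$ fixes a vertex, or $e$ is even and $\varphi^{2f}$ fixes a vertex. In both cases an orbit length divides $ef$. ∎

**Proposition 3.2.3.** *Let $B$ be an orbicurve over $\mathbb Q_p$ whose underlying curve has reduction $\Gamma$. Suppose that it has a section over an algebraic extension $F$.*

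(a) *If $F/\mathbb Q_p$ is finite, then its degree is a multiple of an orbit length.*

(b) *If a prime power $\ell^k$ divides all orbit lengths, then it divides the supernatural degree $[F:\mathbb Q_p]$.*

*Proof.* (a) Let $e$ and $f$ be the ramification index and the residue degree. Let $\Sigma$ be the group of automorphisms of $\Gamma'$ induced by the image of the section. Its image in $\operatorname{Aut}(\Gamma)$ is $\langle\varphi^f\rangle$, and its order divides a power of $c$. If $e$ is even, subdivide every edge of the graphs $\Gamma_j$ at its midpoint.

Let $\ell$ divide $c$, and apply Corollary 3.1.2 with $N$ so large that $\Lambda_N$ acts trivially on $\Gamma'$. The image of $G_{F'}$ contains a Sylow $\ell$-subgroup $P$ of $\Sigma$. By Lemma 3.2.2, $P$ stabilizes a vertex or an original edge of $\Gamma'$. We claim that $P$ fixes a vertex in the second case as well. There are three cases.

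1. If $e$ is even, then $P$ fixes the midpoint.
2. If $\ell$ is odd, then $P$ cannot reverse the edge.
3. If $e$ is odd and $\ell=2$, then $F'/\mathbb Q_p$ has odd ramification index, so the edge is not reversed.

By Proposition 2.2.2, either $\varphi^f$ fixes an original vertex of $\Gamma$, or $e$ is even and $\varphi^f$ fixes a midpoint. As before, an orbit length divides $ef$.

(b) We may assume that $k\ge1$, so that $\ell$ divides $c$. If the assertion fails, Corollary 3.1.2 gives a closed point of $B$ whose degree over $\mathbb Q_p$ is not divisible by $\ell^k$. This contradicts Lemma 3.2.2. ∎

**Lemma 3.2.4.** *Let $\sigma$ be a signature that is not exceptional, and let $V$ be as in Lemma 1.3.1.*

(a) *Suppose that $\Gamma$ has genus $h$ and that every $n_i$ lies in $S(\Gamma)$. For all large $p$, there is a nonempty open subset of $V(\mathbb Q_p)$ on which the curve has reduction $\Gamma$.*

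(b) *For all large $p$, there is a nonempty open subset of $V(\mathbb Q_p)$ on which each $R_i$ is a single closed point.*

*Proof.* (a) For each orbit of vertices, of length $m$, take a projective line over $\mathbb F_{p^m}$. On these lines choose distinct closed points whose geometric points correspond equivariantly to the oriented edges of $\Gamma$, each lying on the line of its origin. Identify the points that correspond to opposite orientations. This gives a nodal curve $C$ over $\mathbb F_p$ with marked dual graph $\Gamma$.

Write each $n_i$ as a sum of orbit lengths. Choosing further rational points on the lines, we obtain disjoint reduced divisors of degrees $n_i$ in the smooth locus of $C$. All these choices are possible for large $p$.

The stack of nodal curves with such divisors is smooth over $\mathbb Z_p$, and the parameters that smooth the geometric nodes are part of a system of relative coordinates [10, §1]. Choose a smooth chart $U$ with an $\mathbb F_p$-point above our curve [15, Théorème 6.3]. The $\mathbb Z_p$-points of $U$ that lift it have coordinates $(pz_1,\dots,pz_n)$ with $z\in\mathbb Z_p^n$.

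Each smoothing parameter, divided by $p$, reduces to a nonconstant affine function of $z\bmod p$ with coefficients in $\overline{\mathbb F}_p$. If $p$ exceeds the number of edges, then some residue class of $z$ makes all these functions nonzero. On this open set the model is regular and its generic fiber is smooth. The preimage of $V$ meets this set, and smooth morphisms are open on $p$-adic points. This proves (a).

(b) Argue in the same way with an irreducible rational curve with $h$ nodes. For the $i$th divisor take one closed point of degree $n_i$. ∎

# Chapter 4. Curves definable over their fields of moduli

The results of this chapter follow directly from [9].

**Theorem 4.1.** *Let $X$ have signature $\sigma$. Then $d(X)\le\beta$, and $\gcd S(X)$ divides $\delta$.*

*Proof.* Let $B$ be the canonical model. By Theorem 1.2.1, the degree of every closed point of $B$ lies in $S(X)$. Each $R_i$ contains a closed point of degree at most $n_i$.

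An integral combination of the $R_i$ and a canonical divisor has degree $\delta$, which proves the second assertion. By Riemann–Roch, a multiple of this combination that has degree at least $h$ is equivalent over $K_X$ to an effective divisor. This completes the proof of the first. ∎

**Corollary 4.2.** *We have $\beta=1$ exactly when one of the following holds.*

(a) *Some $n_i$ equals $1$.*

(b) *$h=0$ and some $n_i$ is odd.*

(c) *$h=1$ and $\gcd(n_1,\dots,n_s)=1$.*

*In these cases every curve of signature $\sigma$ is definable over its field of moduli.*

*Proof.* By definition, $\beta=1$ if and only if $\nu=1$, or $\delta=1$ and $h\le1$. Now apply Theorem 4.1. ∎

# Chapter 5. Curves not definable over their fields of moduli

## 5.1 Signatures that are not exceptional

**Proposition 5.1.1.** *Let $\sigma$ be a signature that is not exceptional. Let $\Gamma^{(1)},\dots,\Gamma^{(r)}$ be marked graphs of genus $h$ such that each $S_j=S(\Gamma^{(j)})$ contains all the $n_i$. Then there is a curve $X$ over $\overline{\mathbb Q}$ of signature $\sigma$ with*
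$$S(X)\subseteq S_1\cap\dots\cap S_r .$$
*We can also arrange that each branch divisor $R_i$ of the canonical model is a single closed point.*

*Proof.* Choose large distinct primes $p_0,\dots,p_r$. Apply Lemma 3.2.4(b) at $p_0$, Lemma 3.2.4(a) at the other primes, and then Lemma 1.3.2. We obtain a closed point of $V$, and hence an orbicurve $B$ over a number field $K$. Its divisors $R_i$ are closed points. For each $j\ge1$ there is an embedding $K\to\mathbb Q_{p_j}$ under which $B$ has reduction $\Gamma^{(j)}$.

Fix $j\ge1$, and write $p=p_j$ and $\delta_j=\gcd S_j$. Choose $M$ so that $S_j$ contains all multiples of $\delta_j$ greater than $M$. Consider the following algebraic extensions of $\mathbb Q_p$.

1. Those of degree at most $M$ whose degree is not a multiple of any orbit length.
2. For each prime power $\ell^k>1$ exactly dividing $\delta_j$, the fixed fields of the subgroups of index $\ell^{k-1}$ in one chosen Sylow $\ell$-subgroup of $G_{\mathbb Q_p}$.

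These Sylow subgroups are topologically generated by two elements, since $\ell\neq p$. So the list is finite, and Lemma 1.2.2(b) applies to each field in it. By Proposition 3.2.3, $B$ has no section over any of them. We can therefore choose $N$ so that, for every $j$, there is no section of level $N$ over any of these fields. Increase $N$ until Lemma 1.3.1 applies, and put $X=X_N$.

Suppose that $X$ is definable over a finite extension $L$ of $K=K_X$. Fix $j$ again and write $L\otimes_K\mathbb Q_p=\prod_w L_w$. By Lemma 1.2.2(a), there is a section of level $N$ over each $L_w$.

If $\ell^k$ did not divide $[L_w:\mathbb Q_p]$, then a conjugate of $L_w$ would lie in a field of the second kind. Hence $\delta_j$ divides every $[L_w:\mathbb Q_p]$, and so it divides their sum $[L:K]$. If $[L:K]>M$, this shows that $[L:K]\in S_j$. If $[L:K]\le M$, then each $[L_w:\mathbb Q_p]$ is a multiple of an orbit length, because $L_w$ is not of the first kind. Again $[L:K]\in S_j$. ∎

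## 5.2 Exceptional signatures

For the four signatures below, every orbicurve has extra automorphisms, and these lift to $X_N$. We need covers to which they do not lift.

**Proposition 5.2.1.** *Let $\sigma$ be one of $(2;-)$, $(1;m^2)$, $(0;m^4)$, $(0;m_1^2,m_2^2)$. There is a curve $X$ over $\overline{\mathbb Q}$ of signature $\sigma$ such that every element of $S(X)$ is even.*

*Proof.* Let $B$ be the curve $y^2=-(x^{2h+2}+1)$, and let the $R_i$ be unions of fibers of $x$ over rational numbers. Let $\Phi$ be the Fuchsian group that uniformizes this orbicurve. Let $\Phi^\pm$ be the group of isometries of the hyperbolic plane $\mathbb H$ that lift the identity or complex conjugation. Since $B(\mathbb R)=\varnothing$, no element of $\Phi^\pm\setminus\Phi$ has a fixed point.

By residual finiteness, $\Phi$ has a torsion-free subgroup $A_0$ of finite index, normal in $\Phi^\pm$, such that $A_0\backslash\mathbb H$ has injectivity radius at least $\rho$. Here $\rho$ is a large constant. For $i=0,1$ let $A_{i+1}$ be generated by the squares in $A_i$. The genus $g_1$ of $A_1\backslash\mathbb H$ is odd.

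We first show that no $\gamma\in\Phi^\pm\setminus\Phi$ has $\gamma^2\in A_2$. Otherwise $\langle A_1,\gamma\rangle$ is the fundamental group of a closed nonorientable surface. It has orientation-reversing generators $a_1,\dots,a_{g_1+1}$, with the single relation $\prod a_i^2=1$. Since $g_1+1$ is even, sending each $a_i$ to $1$ defines a homomorphism to $\mathbb Z/4$. It kills $A_2$ and sends $\gamma^2$ to $2$, a contradiction.

Next we find a subgroup $A\subseteq A_2$ of finite index whose normalizer in $\operatorname{Isom}(\mathbb H)$ is exactly $\Phi^\pm$. Start with $A=A_2$, and suppose that its normalizer $\Psi$ is larger than $\Phi^\pm$. Let $Y=A\backslash\mathbb H$ have genus $g$. Put $E=\Phi^\pm/A$ and $E'=\Psi/A$, and let $\chi$ be the character of $E'$ on $H_1(Y,\mathbb C)$.

Anticonformal maps have trace $0$. A conformal map $u\neq1$ with $f(u)$ fixed points has trace $2-f(u)$. There are at most $84(g-1)$ conformal maps, and Riemann–Hurwitz gives $\sum_{u\neq1}f(u)\le170(g-1)$. Distinct fixed points of $u$ are at distance at least $\rho$. So if $\rho$ is large, a comparison of areas shows that $g\ge200$ and $f(u)\le g/100$. Thus $\sum_{u\neq1}\chi(u)^2<4g^2$, and
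$$\langle\chi,\chi\rangle_{E'}<\frac{8g^2}{|E'|}\le\frac{4g^2}{|E|}\le\langle\chi,\chi\rangle_E .$$

Choose a prime $\ell\equiv1\pmod{|E'|}$ with $\ell>168(g-1)$, and put $H=H_1(Y,\mathbb F_\ell)$. The algebra $\operatorname{End}_E(H)$ is strictly larger than $\operatorname{End}_{E'}(H)$. It is a product of matrix algebras over $\mathbb F_\ell$, so it is spanned by idempotents. Hence some $E$-submodule of $H$ is not $E'$-stable. Its preimage $A'\subset A$ is normalized by $\Phi^\pm$ but not by $\Psi$.

Let $\Psi'$ be the normalizer of $A'$. The Hurwitz area bound gives $[\Psi':A]\le168(g-1)<\ell$. So $A/A'$ is a Sylow $\ell$-subgroup of $\Psi'/A'$, and it is normal by Sylow's theorem. Therefore $\Psi'\subsetneq\Psi$. Replace $A$ by $A'$ and repeat. The injectivity radius does not decrease, and after finitely many steps the normalizer is $\Phi^\pm$.

The curve $X=A\backslash\mathbb H$ now has automorphism group $\Phi/A$ and signature $\sigma$. It is definable over $\overline{\mathbb Q}$, since it covers $B$ with algebraic branch points. It has anticonformal automorphisms but no anticonformal involution. So $K_X\subset\mathbb R$, and $X$ has no real model. An extension of $K_X$ of odd degree embeds in $\mathbb R$ over $K_X$, so it cannot be a field of definition. ∎

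## 5.3 The main result for signatures

**Proposition 5.3.1.** *If $\delta>1$, there is a curve $X$ over $\overline{\mathbb Q}$ of signature $\sigma$ with $\gcd S(X)=\delta$.*

*Proof.* By Theorem 4.1, it is enough to make every element of $S(X)$ divisible by $\delta$. If $\sigma$ is exceptional, use Proposition 5.2.1. Otherwise apply Proposition 5.1.1 to the graph of Lemma 2.1.1(a). ∎

**Theorem 5.3.2.** *Let $\sigma=(h;m_1^{n_1},\dots,m_s^{n_s})$ be a signature. The following are equivalent.*

1. *Every complex curve of signature $\sigma$ is definable over its field of moduli.*
2. *Every curve over $\overline{\mathbb Q}$ of signature $\sigma$ is definable over its field of moduli.*
3. *Some $n_i$ equals $1$, or $h=0$ and some $n_i$ is odd, or $h=1$ and $\gcd(n_1,\dots,n_s)=1$.*

*Proof.* Corollary 4.2 shows that (3) implies (1), and (1) implies (2). Suppose that (3) fails. There are two cases.

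(a) $\delta>1$. Proposition 5.3.1 gives a curve with $1\notin S(X)$.

(b) $\delta=1$. Then $h\ge2$, every $n_i$ is at least $2$, and $\sigma$ is not exceptional. Proposition 5.1.1, applied to the graph of Lemma 2.1.1(b), gives a curve with $1\notin S(X)$. ∎

# Chapter 6. Degrees of fields of definition

## 6.1 The main result for degrees

**Lemma 6.1.1.** *For $d\ge1$, let $\omega(d)$ be the least odd prime that does not divide $d$. Then $\omega(d)^2\le9d$ and $\omega(d)=O(\log2d)$.*

*Proof.* The first bound is clear if $\omega(d)$ is $3$ or $5$. Otherwise the two primes $q'<q$ that precede $\omega(d)$ divide $d$, and Bertrand's postulate gives $\omega(d)^2<8qq'\le8d$. The second bound follows from Chebyshev's lower bound for the product of the primes below $\omega(d)$. ∎

**Theorem 6.1.2.** *There is an absolute constant $\kappa$ such that the following hold for every signature $\sigma$.*

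(a) *$\beta/20\le D(\sigma)\le\beta$.*

(b) *$D(\sigma)\ge\min\bigl(\nu,(h-1)/2\bigr)-\kappa\,\delta\log^2(2\beta/\delta)$.*

(c) *$D(\sigma)=\beta$ if $h\le2$, if $s=0$, or if $h\ge\kappa\,\nu\log^2(2\nu)$.*

*The same statements hold if only curves over $\overline{\mathbb Q}$ are considered.*

*Proof.* The upper bound is Theorem 4.1. If $\beta=\delta$, then $D(\sigma)=\beta$ by Proposition 5.3.1, and all the assertions follow. This covers $h\le1$, $s=0$, and the exceptional signatures. If $h=2$, then $\beta\le2$, and $D(\sigma)=\beta$ by Theorem 5.3.2. So assume that $h\ge3$ and $s\ge1$.

Put $Q=\min\bigl(\nu,(h-1)/2\bigr)/\delta$. Let $d\ge1$ satisfy $d+\omega(d)^2\le Q$, and put $a=\omega(d)$. Let $b$ be the least positive integer with $b\equiv-d\pmod a$ and $(a-1)b>d$. Put $t=(a-1)b$, so that
$$t\le d+a(a-1).$$

The semigroup $T$ generated by $a$ and $b$ contains every integer $\ge t$. It does not contain $d$. Indeed, $d=xa+yb$ with $x,y\ge0$ would force $y\equiv-1\pmod a$, and hence $d\ge t$. Also $n_i/\delta\ge t$ for all $i$, and $(h-1)/\delta\ge2t+a/2$. So Lemma 2.1.1(c) gives a marked graph of genus $h$ whose semigroup $\delta T$ contains every $n_i$ but not $\delta d$.

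Apply Proposition 5.1.1 to all these graphs and to the graph of Lemma 2.1.1(a). The resulting curve has $d(X)=\delta d_0$, where
$$d_0+\omega(d_0)^2>Q .$$
Since $d_0\le\beta/\delta$, Lemma 6.1.1 gives (b). It also gives $Q<10d_0$. The integer $\beta/\delta$ is at most $2Q+1$, so it is at most $20d_0$. This proves (a).

It remains to treat the last case of (c). For each $d$ with $1\le d<\nu/\delta$, put $a=\omega(d)$, and let $T$ be generated by $a,d+1,\dots,d+a$. It contains every integer greater than $d$, but not $d$. Lemma 2.1.1(c) applies as soon as
$$(h-1)/\delta\ge a^2(d+a)+a+d+1 .$$
By Lemma 6.1.1, this holds for all such $d$ if $h\ge\kappa\nu\log^2(2\nu)$ and $\kappa$ is large enough. Proposition 5.1.1, applied to these graphs and to that of Lemma 2.1.1(a), then gives a curve with $d(X)\ge\nu\ge\beta$. ∎

## 6.2 Curves with a prescribed set of degrees

**Theorem 6.2.1.** *Let $S$ be a nonempty set of positive integers that is closed under addition. There is a curve $X$ over $\overline{\mathbb Q}$ with $S(X)=S$.*

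*Proof.* The semigroup $S$ has finitely many generators $a,b_1,\dots,b_k$. Carry out the first step in the proof of Lemma 2.1.1 with $\delta=1$; this step does not need $a$ to be odd. After adding loops, we obtain a marked graph $\Gamma$ of some genus $h\ge3$ with $S(\Gamma)=S$.

Let $n_1,\dots,n_s$ consist of the generators and of all elements of $S$ that are at most $2h$. Put $m_i=i+1$. Proposition 5.1.1 gives a curve $X$ of this signature with $S(X)\subseteq S$, whose canonical model $B$ has closed points $R_i$ of degrees $n_i$. By Theorem 1.2.1, every $n_i$ lies in $S(X)$.

Now let $n\in S$ with $n>2h$. Some sum of the $R_i$ has degree $n$, and its linear system has no base points. So there is a morphism $B\to\mathbb P^1$ of degree $n$ over $K_X$. By Hilbert's irreducibility theorem, one of its fibers is a closed point of degree $n$. Hence $n\in S(X)$. ∎
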